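\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\be}{\mathbf e}
\newcommand{\sa}{\mathsf a}
\newcommand{\lf}{\mathsf l}
\newcommand{\rt}{\mathsf r}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\allowdisplaybreaks

\begin{document}

\title[Line defect Schur indices and Verlinde rings]{Line defect Schur indices and Verlinde rings for the pairs $(G,A_{k-1})$}
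\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C\'ordova, Gaiotto and Shao conjectured that the Schur index of a line defect is a finite combination of characters of a chiral algebra, and that the coefficients at $q=1$ define a homomorphism to the Verlinde ring. We prove this for every line operator of the Argyres--Douglas theories $(G,A_{k-1})$, where $G$ is simply laced and $k$ is coprime to its Coxeter number. The homomorphism is surjective and is given by an Adams operation. The proof rests on an operator version of Bailey's lemma.
\end{abstract}

\maketitle

\section{Introduction}

The Schur index of a line defect was expressed by C\'ordova, Gaiotto and Shao \cite{CGS}, following \cite{CNV,CS}, as the $q$-series
\begin{equation}\label{index}
I_L(q)=(q)_\infty^{\operatorname{rank}\Gamma}\Tr(LS\overline S)
=(q)_\infty^{\operatorname{rank}\Gamma}\sum_{m\in\Gamma}(LS)_mS_m .
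\end{equation}
We write $v=q^{1/2}$, $R=\Z[v^{\pm1}]$ and
\[
(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j),\quad (a,b;q)_n=(a;q)_n(b;q)_n,\quad (q)_n=(q;q)_n .
\]
In \eqref{index}, $\Gamma$ is a lattice with a nondegenerate skew form. Its quantum torus $\mathbb T$ has the $R$-basis $X_m$, $m\in\Gamma$, with $X_mX_{m'}=v^{\langle m,m'\rangle}X_{m+m'}$. The spectrum generator $S=\sum S_mX_m$ is an ordered product of Euler's series
\[
\Psi(X)=\sum_{n\ge0}\frac{(-vX)^n}{(q)_n},
\]
$\overline S=\sum S_mX_{-m}$, and $\Tr$ is the constant term. By the wall-crossing formula, the generating function $L$ of any line defect lies in the algebra
\[
\cA=\{L\in\mathbb T: S^{-1}LS\in\mathbb T\}.
\]
We call all elements of $\cA$ line operators.

For example, let $\Gamma=\Z\gamma_1\oplus\Z\gamma_2$ with $\langle\gamma_1,\gamma_2\rangle=1$, and let $S=\Psi(X_{\gamma_1})\Psi(X_{\gamma_2})$. For $L=X_{\gamma_1}$ one finds the Rogers--Ramanujan products:
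\[
I_L(q)=q^{-1/2}\left(\frac1{(q^2,q^3;q^5)_\infty}-\frac1{(q,q^4;q^5)_\infty}\right).
\]
These are the characters of the Lee--Yang model, whose Verlinde ring has the basis $1,\phi$ with $\phi^2=1+\phi$. Setting $q=1$ in the coefficients attaches $1-\phi$ to $L$. Cecotti, Neitzke and Vafa \cite{CNV} first noticed that Verlinde rings govern such traces. For Argyres--Douglas theories without flavour, the prediction of \cite{CGS} reads as follows; see also \cite{NY}.

\begin{conj}[C\'ordova--Gaiotto--Shao]\label{conj}
Each $I_L$ is an $R$-linear combination of the characters of the chiral algebra of the theory. The values of the coefficients at $v=1$ define a ring homomorphism from the line operators to the Verlinde ring.
\end{conj}

The conjecture was tested in low rank in \cite{CGS}. Neitzke and Yan \cite{NY} added further examples and related the homomorphism to the fixed points of a cyclic symmetry. Recently, Kim and Stubbs \cite{KS} observed the same homomorphism for a three-dimensional version of the trace. On the rigorous side, Bailey pairs have been used for quivers of types $A$ and $D$ without a defect \cite{CSVY,JM,CTW}. Kanade, Milas and Russell \cite{KMR} proved double-pole sums for the Andrews--Gordon products, motivated by defect indices in type $A$. We know of no earlier proof of Conjecture \ref{conj} for an infinite family of theories.

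Here we prove it for the coprime pairs $(G,A_{k-1})$. Let $G$ be a simply connected, simply laced simple group of rank $r$ and Coxeter number $h$. We use the usual symbols $\alpha_i,\omega_i,\rho,W,P,P_+,Q$, with $(\alpha_i,\alpha_i)=2$. Colour the Dynkin diagram with two colours and number the nodes of one colour first. Fix
\[
k\ge2,\qquad \gcd(k,h)=1,\qquad N=h+k,\qquad \ell=rk .
\]
Subscripts that refer to nodes are read modulo $r$.

Let $\be_1,\dots,\be_\ell$ be the standard basis of $\Z^\ell$, with the skew form $\langle\be_s,\be_t\rangle=\frac12(\alpha_s,\alpha_t)$ for $s<t$. Put
\begin{equation}\label{defS}
\Gamma=\Big\{m\in\Z^\ell:\sum_sm_s\alpha_s=0\Big\},\qquad
S=\prod_{t=\ell,\ell-1,\dots,1}\ \prod_{\substack{s=t-r,t-2r,\dots\\ s\ge1}}\Psi(X_{\be_s-\be_t}),
\end{equation}
with the factors written from left to right. The basis $\gamma_s=\be_s-\be_{s+r}$, $1\le s\le\ell-r$, of $\Gamma$ defines the triangle product of $G$ and $A_{k-1}$. This is a BPS quiver of the theory, mutation equivalent to the square product. The vectors in \eqref{defS} are the $c$-vectors of a maximal green sequence, the one of Shen and Weng \cite{SW} that removes one letter of the word $(1,\dots,r)^k$ at a time. So $S$ is the spectrum generator \cite{Kel}, and $\cA$ contains the quantum upper cluster algebra. The form on $\Gamma$ is unimodular (see Section \ref{prelim}). Define $g_s\in\Gamma$ by $\langle\gamma_t,g_s\rangle=\delta_{st}$. The $X_{-g_s}$ are the initial cluster variables, and they lie in $\cA$ by the quantum Laurent phenomenon \cite{BZ}.

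Let $\cP$ be the set of dominant weights of level at most $k$ that lie in $Q$. For $\Lambda\in\cP$ put
\begin{equation}\label{chi}
\chi_\Lambda(q)=\frac{(q^N;q^N)_\infty^r}{(q)_\infty^r}
\prod_{\alpha>0}\big(q^{(\alpha,\Lambda+\rho)},q^{N-(\alpha,\Lambda+\rho)};q^N\big)_\infty .
\end{equation}
Let $\cV$ be the subring of the level $k$ fusion ring of $G$ spanned by the classes $[\Lambda]$, $\Lambda\in\cP$. The $\chi_\Lambda$ are the characters of the $W$-algebra minimal model $W_G(h,N)$, and $\cV$ is its Verlinde ring \cite{FKW}. This is the chiral algebra assigned to $(G,A_{k-1})$ in \cite{CS,SXY}.

\begin{thm}\label{main1}
For every $L\in\cA$, the series $I_L$ converges both in $\Z((v))$ and for $0<q<1$. There is a surjective ring homomorphism $\varphi\colon\cA\to\cV$ with $\varphi(v)=1$ and the following property. For every $L\in\cA$ there are $p_\Lambda\in R$ such that
\[
I_L(q)=\sum_{\Lambda\in\cP}p_\Lambda(v)\,\chi_\Lambda(q),\qquad
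\sum_{\Lambda\in\cP}p_\Lambda(1)\,[\Lambda]=\varphi(L).
\]
\end{thm}

To describe $\varphi$, put $\varsigma(\eta)=(-1)^{(2\rho,\eta)}$ for $\eta\in P$. Since $hP\subset Q$, the integer $N$ is invertible on $P/Q$. So for $\nu\in P$, either $(\alpha,\nu+\rho)\in N\Z$ for some root $\alpha$, or
\[
\nu+\rho=w(\Lambda+\rho)+N\eta
\]
for unique $w\in W$, $\Lambda\in\cP$ and $\eta\in P$. Set $[\nu]=0$ in the first case and $[\nu]=\sgn(w)\varsigma(\eta)[\Lambda]$ in the second. For $f=\sum m_\nu e^\nu\in\Z[P]^W$, set $[f]=\sum m_\nu[\nu]$ and $\psi^jf=\sum m_\nu e^{j\nu}$.

Let $B_i(z)\in G$ be the image of $\left(\begin{smallmatrix}z&1\\-1&0\end{smallmatrix}\right)$ in the $i$th copy of $SL_2$, and let $B=B_1(z_1)\cdots B_r(z_r)$. By Steinberg's theorem \cite{St}, the map $f\mapsto f(B)$ is an isomorphism from the ring $\mathbb C[P]^W$ of class functions onto $\mathbb C[z_1,\dots,z_r]$. Let $\Xi_{i,j}$ be the class function whose value at $B$ is the $i$th principal minor of $B^j$.

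\begin{thm}\label{main2}
Let $b$ be an odd integer with $bh\equiv1\pmod N$. For $1\le i\le r$, $1\le j<k$ and $s=i+(k-1-j)r$, we have $\Xi_{i,j}\in\Z[P]^W$ and
\[
\varphi(X_{-g_s})=[\psi^b\,\Xi_{i,j}].
\]
\end{thm}

\begin{rem}
(1) The theorems cover all coprime pairs $(A_{h-1},A_{k-1})$. In type $A$, $\Xi_{i,1}$ is the $i$th fundamental character. For $G=A_1$ and $k=b=3$ we recover $[3\omega_1]-[\omega_1]=1-\phi$. For $G=A_2$, $k=4$ and $b=5$, which is the $E_6$ theory, we get $[\psi^5\Xi_{1,1}]=[2\omega_1+2\omega_2]-[3\omega_2]$.

(2) Dual weights have the same character \eqref{chi}, so the $p_\Lambda$ need not be unique. The theorem asserts that they can be chosen compatibly with one homomorphism.

(3) For $L=1$ the proof returns the vacuum character $\chi_0$, as predicted in \cite{CS}. Our subject is the rest of $\cA$ and its multiplication.

(4) We construct $\varphi$ by evaluating polynomials in $z_1,\dots,z_\ell$ at points with $z_{s+r}=z_s$, in line with the fixed point picture of \cite{NY}. The index is always computed in the seed \eqref{defS}.
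\end{rem}

The outline of the proof has a parallel in the work of Du, Ji, Shen and Xu \cite{DJSX} on Nahm sums of arbitrary rank. They use Euler's identity to bring a multi-sum into the shape of a Bailey chain, pass to the $\alpha$-side, and recognize theta series there. We use Bailey pairs whose $\alpha$-side is indexed by the representations of $G$. Two further results are needed to reach an arbitrary $L$. Theorem \ref{poly} shows that every line operator gives a finite combination of chains. Theorem \ref{traces} evaluates the $\alpha$-side of each chain.

The coprimality of $k$ and $h$ is used throughout, and the following question is left open.

\begin{prob}
Extend Theorem \ref{main1} to $\gcd(k,h)>1$, where flavour variables may appear.
\end{prob}

Section \ref{sec2} contains the Bailey transformation. In Section \ref{sec3} we convert line operators into polynomials. Section \ref{sec4} treats the $\alpha$-side. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{sec5}.

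\section{A multi-sum transformation of Bailey type}\label{sec2}

This section turns the sum over $\Gamma$ in \eqref{index} into a sum over $P$. We take $0<v<1$, and identify elements of $R$ with functions of $v$.

\subsection{Preliminaries}\label{prelim}
Let $U$ be the quantum group of $G$ with parameter $v$, with
\[
\Delta E_i=E_i\otimes K_i+1\otimes E_i,\quad \Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i,\quad E_i^*=v^{-1}F_iK_i .
\]
Modules are real, finite-dimensional and of type $1$, with an invariant inner product. The simple module $V_\lambda$ has a unit highest weight vector $|\lambda\rangle$, weight spaces $V_\lambda[\eta]$, character $\ch_\lambda$ and quantum dimension $d_\lambda=\ch_\lambda(q^\rho)$. Put $C(\lambda)=(\lambda,\lambda+2\rho)$. We use the following standard facts \cite{Jan,NT}.

\begin{itemize}
\item[(Q1)] The braiding $\check R\colon V_\lambda\otimes V_\xi\to V_\xi\otimes V_\lambda$ sends $|\lambda\rangle\otimes u$ to $v^{(\lambda,\eta)}u\otimes|\lambda\rangle$ for $u\in V_\xi[\eta]$. On a component $V_\zeta$ we have $\check R^*\check R=v^{C(\zeta)-C(\lambda)-C(\xi)}$.
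\item[(Q2)] If $Y\colon V\otimes V'\to V\otimes V''$ is a module map, then so is the partial trace $\Tr_V((K_{2\rho}^{-1}\otimes1)Y)$.
\end{itemize}

Give $\mathbb R[z]$ the inner product $(z^n,z^{n'})=\delta_{nn'}(q)_n$. Put $\partial z^n=(1-q^n)z^{n-1}$ and $\mathsf kz^n=v^nz^n$. Soibelman's representation \cite{Soi} of quantum $SU(2)$ can be stated as follows.

\begin{itemize}
\item[(Q3)] For each $U_v(\mathfrak{sl}_2)$-module $V$ there is an orthogonal operator $\cL^V$ on $V\otimes\mathbb R[z]$. These operators commute with module maps and satisfy $\cL^{V\otimes V'}=\cL^V\cL^{V'}$. On the two-dimensional module,
\[
\cL=\begin{pmatrix}z&\mathsf k\\-v\mathsf k&\partial\end{pmatrix}.
\]
\item[(Q4)] The integral form of the quantum function algebra of $SL_2$ is generated by the four coefficients of the two-dimensional module \cite{DL}. Hence, in a basis of a Lusztig $R$-lattice of $V$, the entries of $\cL^V$ preserve $R[z]$. At $v=1$, $\cL^V$ becomes the action of $\left(\begin{smallmatrix}z&1\\-1&0\end{smallmatrix}\right)$.
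\end{itemize}
The conventions can be checked on the invariant vector $u_0\otimes u_1-v^{-1}u_1\otimes u_0$.

\begin{lem}\label{column}
Let $u_0,\dots,u_d$ be the orthonormal basis of the simple module of dimension $d+1$ in which $u_a$ is a positive multiple of $F^au_0$. Then
\begin{equation}\label{col}
\cL(u_b\otimes1)=\sum_{a=0}^{d-b}\frac{(-v)^av^{ab}}{(q)_{d-a-b}}
\sqrt{\frac{(q)_{d-a}(q)_{d-b}}{(q)_a(q)_b}}\;u_a\otimes z^{d-a-b}.
\end{equation}
\end{lem}

\begin{proof}
Embed the module in the $d$th tensor power of the two-dimensional one, whose basis consists of binary words. Then $u_a={d\brack a}^{-1/2}\sum v^{\operatorname{inv}(w)}w$, summed over the words with $a$ ones. Here the bracket is the $q$-binomial coefficient, and $\operatorname{inv}$ counts the pairs in which a $1$ precedes a $0$.

Apply $\cL$ to $0^{d-b}1^b\otimes1$. Since $\partial1=0$, only words $w'0^b$ occur. If $w'$ has $a$ ones, the coefficient is $(-v)^av^{\operatorname{inv}(w')}z^{d-a-b}$. Pairing with $u_a$ gives
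\[
(-v)^av^{ab}{d\brack a}^{-1/2}{d-b\brack a}z^{d-a-b}.
\]
The projection of $0^{d-b}1^b$ to the submodule is ${d\brack b}^{-1/2}u_b$, and \eqref{col} follows.
\end{proof}

For an interval $J\subset[1,\ell]$, put $\cF_J=R[z_s:s\in J]$, with the product inner product. For a $U$-module $V$, let $\cL_s$ be the operator of (Q3) for the root $\alpha_s$ and the variable $z_s$. Put $\cL_J=\prod_{s\in J}\cL_s$, in increasing order. We omit $J$ when $J=[1,\ell]$. The $\cL_J$ are again orthogonal, commute with module maps, and are multiplicative on tensor products.

A \emph{path} is a sequence of weights $\eta_s$ with $\eta_{s-1}-\eta_s=m_s\alpha_s$, $m_s\in\Z$. Its \emph{exponent} is the vector $n$ with $n_s=\frac12(\eta_{s-1}+\eta_s,\alpha_s)$. An entry of $\cL_J$ between weight vectors is a sum over paths. By (Q3), the term of a path multiplies $z^{n'}$ by $z^n$ and by a polynomial in the $v^{n'_s}$. This polynomial has no constant term unless the path is constant. It equals $1$ for the constant path at the highest weight.

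The exponent determines $\eta_{s-1}$ from $\eta_s$: reflect in $\alpha_s$ and add $n_s\alpha_s$. Thus $\eta_0-c^k\eta_\ell$ is an element of $Q$ determined by $n$, where $c$ is the Coxeter element. Since $\gcd(k,h)=1$, we have $\det(1-c^k)=\det(1-c)=[P:Q]$, so $1-c^k$ maps $P$ bijectively onto $Q$. Each $n\in\Z^\ell$ is therefore the exponent of exactly one closed path. Such a path is given by $m\in\Gamma$ and $\mu=\eta_0=\eta_\ell\in P$, and
\begin{equation}\label{nm}
n_s=\langle\be_s,m\rangle+(\mu,\alpha_s),\qquad g\cdot n=\langle g,m\rangle\quad(g\in\Gamma).
\end{equation}
Every functional on $\Gamma$ has the form $g\mapsto g\cdot n$, so $\Gamma$ is unimodular. We identify $z^n$ with $X_me^\mu$, where $e^\mu$ is central, and call $\mu$ its \emph{degree}. This makes $\cF$ an $R$-submodule of $\mathbb T\otimes R[P]$.

Put $\Delta_J^\lambda=\langle\lambda|\cL_J|\lambda\rangle$. These operators satisfy the usual relations of quantum minors.

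\begin{lem}\label{minors}
{\rm(1)} $\Delta_J^\lambda\Delta_J^{\lambda'}=\Delta_J^{\lambda+\lambda'}$.

{\rm(2)} If $u\in V_{\lambda'}[\lambda'-\nu]$, and $Y$ is $\langle\lambda'|\cL_J|u\rangle$ or $\langle u|\cL_J|\lambda'\rangle$, then $\Delta^\lambda_JY=v^{-(\lambda,\nu)}Y\Delta_J^\lambda$.

{\rm(3)} Let $u_0=|\omega_i\rangle$, $u_1=F_iu_0$ and $Y_{ab}=\langle u_a|\cL_J|u_b\rangle$. Then
\[
Y_{00}Y_{11}-v^{-1}Y_{01}Y_{10}=\Delta_J^{2\omega_i-\alpha_i}.
\]
\end{lem}

\begin{proof}
For (1) and (3), apply $\cL_J$ to the highest weight vectors $|\lambda\rangle\otimes|\lambda'\rangle$ and $u_0\otimes u_1-v^{-1}u_1\otimes u_0$. For (2), use (Q1) and the fact that $\cL_J$ commutes with $\check R$ and $\check R^*$.
\end{proof}

For $1\le s\le\ell-r$, put $D_sz^n=v^{-g_s\cdot n}z^n$ and
\[
\rt_s=\Delta_{[1,s]}^{\omega_s}D_s,\qquad \lf_s=\Delta^{\omega_s}_{[s+1,\ell]}D_s .
\]
By \eqref{nm}, there is $\mu_s\in P$ with
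\[
z_sz_{s-r}\cdots=X_{g_s}e^{\mu_s},\qquad z_{s+r}z_{s+2r}\cdots=X_{-g_s}e^{\omega_s-\mu_s}.
\]
For $y\in\cF$, let $A(y)=(y,\cL\,1)$, an operator on every module $V$. Let $t_y$ be the $W$-antisymmetric function on $P$ with
\[
t_y(\xi+\rho)=\Tr_{V_\xi}A(y)\in R\qquad(\xi\in P_+).
\]
If $y$ has degree $\mu$, then only $V_\xi[\mu]$ contributes to this trace.

\begin{thm}\label{wave}
For $y\in\cF$, the limit $\Omega y=\lim_{j\to\infty}e^{-j\rho}\Delta^{j\rho}y$ exists coefficientwise. The map $\Omega$ is injective and preserves degrees. It satisfies $\Omega1=S$ and
\begin{equation}\label{inter}
\Omega\Delta^\lambda y=e^\lambda\Omega y,\quad
\Omega\rt_sy=(\Omega y)X_{g_s}e^{\mu_s},\quad
\Omega\lf_sy=X_{-g_s}e^{\omega_s-\mu_s}\Omega y .
\end{equation}
\end{thm}

\begin{thm}\label{transform}
Let $y\in\cF$ have degree $\mu$, and write $\Omega y=\sum y_mX_me^\mu$. Then
\begin{equation}\label{trans}
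(q)_\infty^\ell\sum_{m\in\Gamma}y_mS_m=\sum_{x\in P}q^{(|x-\rho|^2-|\mu|^2)/2}\,t_y(x).
\end{equation}
Moreover, $|y_mS_m|\le\|y\|\,v^{|m|_1/2}(q)_\infty^{-3\ell}$, where $|m|_1=\sum|m_s|$.
\end{thm}

\subsection{Proof of Theorem \ref{wave}}
The operator $e^{-(j+1)\rho}\Delta^\rho e^{j\rho}$ is the identity plus finitely many terms coming from nonconstant paths. Each such term adds to $m$ a nonzero sum of the $\gamma_s$, and its coefficient on a fixed monomial is $O(v^j)$. Induction on the height of $m$ shows that the limit exists. It also shows that $\Omega$ is unitriangular, hence injective.

Consider the part of $\Delta^\lambda$ that comes from paths with $\eta_s=\lambda-\nu$. For these paths, $\langle m,g_s\rangle=(\omega_s,\nu)$. Moving $D_s$ from the left of this part to its right therefore produces $v^{(\omega_s,\nu)}$. This cancels the factor in Lemma \ref{minors}(2). So $\rt_s$ and $\lf_s$ commute with $\Delta^\lambda$. After conjugation by $e^{j\rho}$, only the constant path survives in $\Delta^\lambda$, $\rt_s$ and $\lf_s$ as $j\to\infty$. This gives \eqref{inter}.

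It remains to compute $\Omega1$. The coefficient of $X_me^\lambda$ in $\Delta^\lambda1$ is
\[
S_m(\lambda)=\langle\lambda|H_1(m_1)\cdots H_\ell(m_\ell)|\lambda\rangle ,
\]
where $H_s(p)$ sends $u_b$ to $u_{b-p}$ on each $\alpha_s$-string, with the coefficient given in \eqref{col}. Since $\|H_s(p)\|\le v^{\max(-p,0)}(q)_\infty^{-2}$ and $\sum m_s=0$, we have
\begin{equation}\label{bound}
|S_m(\lambda)|\le v^{|m|_1/2}(q)_\infty^{-2\ell}.
\end{equation}

Put $\sa_i=(1-q)E_i$. On a string, $\sa u_b=v^{1-b}\sqrt{(1-q^b)(1-q^{d-b+1})}\,u_{b-1}$. Also
\begin{equation}\label{boson}
\sa_i\sa_j^*-v^{-(\alpha_i,\alpha_j)}\sa_j^*\sa_i=\delta_{ij}(1-q)(1-K_i^2).
\end{equation}
Let all $(\lambda,\alpha_i)$ tend to infinity. On $V_\lambda[\lambda-\nu]$ with $\nu$ fixed, the operators $\sa_i,\sa_i^*$ stay bounded, $K_i\to0$, and $d\to\infty$. The $q$-Chu--Vandermonde sum in the form
\[
q^{ab}=\sum_j\frac{(-1)^jq^{\binom j2}(q)_a(q)_b}{(q)_j(q)_{a-j}(q)_{b-j}}
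\]
then gives
\begin{equation}\label{normal}
H_s(p)^*=v^{p(p-1)/2}\sum_{i-j=p}\frac{(\sa_s^*)^i(-\sa_s)^j}{(q)_i(q)_j}+o(1).
\end{equation}
The limit $\langle\,\cdot\,\rangle$ of $\langle\lambda|\cdot|\lambda\rangle$ is a functional on the algebra defined by \eqref{boson} with $K_i=0$. It kills words that begin with some $\sa_i^*$ or end with some $\sa_i$.

We now work in the quantum torus of $\Z^\ell$. For $m\in\Gamma$ we have
\[
X_{m_\ell\be_\ell}\cdots X_{m_1\be_1}=v^{\sum m_s^2/2}X_m .
\]
Put $\mathsf p_s=\sa_s^*X_{\be_s}$, $\mathsf n_s=-\sa_sX_{-\be_s}$ and $e_q(x)=\sum x^n/(q)_n$. By \eqref{normal},
\begin{equation}\label{euler}
\sum_m\lim S_m(\lambda)X_m=\big\langle e_q(\mathsf p_\ell)e_q(\mathsf n_\ell)\cdots e_q(\mathsf p_1)e_q(\mathsf n_1)\big\rangle .
\end{equation}

Let $s<t$. If $\alpha_s\ne\alpha_t$, then $\mathsf n_t$ and $\mathsf p_s$ commute. Otherwise put $\mathsf w=-vX_{\be_s-\be_t}$. Then
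\[
[\mathsf n_t,\mathsf p_s]=(1-q)\mathsf w,\qquad \mathsf w\mathsf p_s=q\mathsf p_s\mathsf w,\qquad \mathsf n_t\mathsf w=q\mathsf w\mathsf n_t .
\]
It follows that $\mathsf n_te_q(\mathsf p_s)=e_q(\mathsf p_s)(\mathsf n_t+\mathsf w)$. By the $q$-binomial theorem,
\[
e_q(\mathsf n_t)e_q(\mathsf p_s)=e_q(\mathsf p_s)\Psi(X_{\be_s-\be_t})e_q(\mathsf n_t).
\]
Furthermore, $\mathsf w$ commutes with $\mathsf p_u$ and $\mathsf n_u$ for $u\notin[s,t]$.

In \eqref{euler}, move $e_q(\mathsf p_{\ell-1}),e_q(\mathsf p_{\ell-2}),\dots$ to the left in turn. Then move the $e_q(\mathsf n_t)$ to the right. The product becomes $\prod e_q(\mathsf p_s)\cdot S\cdot\prod e_q(\mathsf n_t)$, whose expectation is $S$. These steps are finite in each total degree in the $\mathsf p_s$ and $\mathsf n_s$, and only finitely many degrees contribute to a given $X_m$. Hence $\lim S_m(\lambda)=S_m$. \qed

\subsection{Proof of Theorem \ref{transform}}
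Let $\lambda=j\rho$ and $\lambda'=\lambda+\mu$, with $j$ large. For each $\xi\in P_+$, choose a basis of $\Hom_U(V_{\lambda'},V_\lambda\otimes V_\xi)$ consisting of isometries $\Phi$ with orthogonal images. We say that vectors $\boldsymbol\alpha_\Phi\in V_\xi$ and a linear map $\boldsymbol\beta\colon V_{\lambda'}\to V_\lambda$ form a \emph{Bailey pair} if
\[
\boldsymbol\beta=\sum_{\xi,\Phi}(1\otimes\boldsymbol\alpha_\Phi^*)\Phi .
\]

\begin{lem}[Bailey's lemma]\label{bailey}
If $(\boldsymbol\alpha,\boldsymbol\beta)$ is a Bailey pair, then so is
\[
\boldsymbol\alpha'_\Phi=A(y)^*\boldsymbol\alpha_\Phi,\qquad
\boldsymbol\beta'=\big(y,(\cL^{V_\lambda})^*\boldsymbol\beta\,\cL^{V_{\lambda'}}1\big).
\]
\end{lem}

\begin{proof}
By (Q3), $(\cL^{V_\lambda})^*\Phi\,\cL^{V_{\lambda'}}=\cL^{V_\xi}\Phi$.
\end{proof}

Put $\langle\Phi\rangle=(\langle\lambda|\otimes1)\Phi|\lambda'\rangle\in V_\xi[\mu]$.

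\begin{lem}[The unit pair]\label{unit}
The following is a Bailey pair:
\[
\boldsymbol\alpha_\Phi=q^{-(\rho,\lambda)}\frac{d_\xi}{d_{\lambda'}}\langle\Phi\rangle,\qquad\boldsymbol\beta=|\lambda\rangle\langle\lambda'| .
\]
\end{lem}

\begin{proof}
Use the inner product $\Tr(K_{2\rho}^{-1}\boldsymbol\beta_1\boldsymbol\beta_2^*)$ on $\Hom(V_{\lambda'},V_\lambda)$, and let $u$ run over an orthonormal basis of $V_\xi$. By (Q2) and Schur's lemma, the maps $(1\otimes u^*)\Phi$ are orthogonal, with squared norm $d_{\lambda'}/d_\xi$. There are $\dim V_\lambda\dim V_{\lambda'}$ of them, so they form a basis. Expand $\boldsymbol\beta$ in this basis.
\end{proof}

Apply Lemma \ref{bailey} to the unit pair and take the entry between the highest weight vectors. With $G_\xi=\sum_\Phi\langle\Phi\rangle\langle\Phi\rangle^*$, we obtain
\begin{equation}\label{finite}
(\Delta^\lambda y,\Delta^{\lambda'}1)=\frac{q^{-(\rho,\lambda)}}{d_{\lambda'}}\sum_\xi d_\xi\Tr_{V_\xi[\mu]}\big(A(y)G_\xi\big).
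\end{equation}

To find the limit of $G_\xi$, take $u\in V_\xi[\mu]$. Write $|\lambda\rangle\otimes u=\sum_\eta w_\eta$, with $w_\eta$ in the isotypic component of type $V_{\lambda+\eta}$. Here $\eta$ is a weight of $V_\xi$ with $\eta\ge\mu$, and $\|w_\mu\|^2=(u,G_\xi u)$. Computing $\|\check R(|\lambda\rangle\otimes u)\|^2$ in two ways by (Q1) gives
\[
\|u\|^2=\sum_{\eta\ge\mu}q^{(\lambda,\eta-\mu)}v^{C(\eta)-C(\xi)}\|w_\eta\|^2 .
\]
The terms with $\eta\ne\mu$ tend to zero. Hence $0\le G_\xi\le v^{C(\xi)-C(\mu)}$ on $V_\xi[\mu]$, and $G_\xi$ tends to this scalar.

The factor in front of the sum in \eqref{finite} tends to $q^{(\rho,\mu)}\prod_{\alpha>0}(1-q^{(\alpha,\rho)})$. Also $\|A(y)\|\le\|y\|$. By dominated convergence, the right side of \eqref{finite} tends to
\[
\prod_{\alpha>0}(1-q^{(\alpha,\rho)})\sum_{\xi\in P_+}d_\xi\,q^{(C(\xi)-|\mu|^2)/2}\,t_y(\xi+\rho).
\]
By Weyl's formula for $d_\xi$, this is the right side of \eqref{trans}.

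On the left of \eqref{finite} we have $\|\Delta^\lambda y\|\le\|y\|$. So the coefficients of $\Delta^\lambda y$ are at most $\|y\|(q)_\infty^{-\ell/2}$ in absolute value. The squared norm of $X_me^{\lambda'}$ is at most $1$ and tends to $(q)_\infty^\ell$. Now \eqref{bound} and dominated convergence give the left side of \eqref{trans} and the stated estimate. \qed

\section{Line operators as polynomials}\label{sec3}

The next theorem shows that \eqref{trans} applies to every line operator. In Schur quantization \cite{AG} one also regards $LS$ as a vector in a Hilbert space. What we need is that it comes from a polynomial with coefficients in $R$.

\begin{thm}\label{poly}
For $L\in\cA$ and all sufficiently dominant $\mu$, there is $y\in\cF$ with $\Omega y=LSe^\mu$.
\end{thm}

The proof is a quantum form of the argument of Geiss, Leclerc and Schr\"oer \cite{GLS} with two disjoint clusters. By Theorem \ref{wave}, the operators $\lf_t$ and $\rt_s$ are injective, and $\lf_t\rt_s=\rt_s\lf_t$.

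We shall compare paths lexicographically by their exponents. Suppose that a path starts at the highest weight at one end of an interval. At its first nontrivial step, its exponent is smaller than that of the constant path. So the constant path is the leading one when we read from that end.

\begin{lem}\label{cop1}
If $i\ne j$, then $\Delta_J^{\omega_i}$ is injective on $\cF_J/\Delta_J^{\omega_j}\cF_J$. The operator $Y_{10}$ of Lemma \ref{minors}{\rm(3)} is injective on $\cF_J/\Delta_J^{\omega_i}\cF_J$.
\end{lem}

\begin{proof}
The leading terms of $\Delta_J^{\omega_i}$ and $\Delta_J^{\omega_j}$ are multiplications by coprime monomials $M_i$ and $M_j$. A nonzero class in the quotient has a representative $y$ with no monomial divisible by $M_j$. Comparing leading monomials shows that $\Delta_J^{\omega_i}y\notin\Delta_J^{\omega_j}\cF_J$.

By Lemma \ref{minors}, both $Y_{01}$ and $Y_{10}$ act on $\cF_J/\Delta_J^{\omega_i}\cF_J$. There $Y_{01}Y_{10}=-v\prod_j\Delta_J^{\omega_j}$, with $j$ running over the neighbours of $i$. This is injective by the first part.
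\end{proof}

\begin{lem}\label{cop2}
Each $\lf_t$ is injective on each $\cF/\rt_s\cF$.
\end{lem}

\begin{proof}
If $J\subset[1,t]$, then $D_t$ commutes with $\Delta_J^\lambda$ up to a power of $v$. Indeed, $\langle g_t,m\rangle=0$ for $m\in\Gamma$ supported in $J$.

The operator $\rt_s$ preserves the exponents of $z_{s+1},\dots,z_\ell$. Order these exponents lexicographically from the right. It suffices to prove that the leading part of $\lf_t$ is injective on the quotient. If $t\ge s$, this part is a monomial times $D_t$, and we are done.

Let $t<s$ and $J=[t+1,s]$. On $\cF'=\cF_{[1,s]}$ put
\[
\rt=\Delta^{\omega_s}_{[1,s]}D_s,\qquad \lf=\Delta_J^{\omega_t}D_t .
\]
Up to monomials in the other variables and powers of $v$, these are $\rt_s$ and the leading part of $\lf_t$. They are therefore injective and commute up to a unit. We must show that $\lf$ is injective on $\cF'/\rt\cF'$. For such a pair of operators, this is equivalent to the injectivity of $\rt$ on
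\[
\cF'/\lf\cF'=\cF_{[1,t]}\otimes\big(\cF_J/\Delta_J^{\omega_t}\cF_J\big).
\]

The operator $D_s$ is an automorphism of this quotient. Using a weight basis of the Lusztig lattice and its dual basis, write
\[
\Delta_{[1,s]}^{\omega_s}=\sum_u\langle\omega_s|\cL_{[1,t]}|u\rangle\otimes\langle u^\vee|\cL_J|\omega_s\rangle .
\]
Each term acts on the quotient, by Lemma \ref{minors}(2). Now order the exponents of $z_1,\dots,z_t$ from the left. There are two cases.

Case 1: $\omega_s\ne\omega_t$. The leading part is a monomial times $\Delta_J^{\omega_s}$.

Case 2: $\omega_s=\omega_t$. The term $u=|\omega_s\rangle$ acts as zero. Among the remaining paths, the leading one stays at $\omega_s$ and descends only at step $t$. Its contribution is a monomial times $\mathsf k_t\otimes Y_{10}$.

In both cases the leading part is injective, by Lemma \ref{cop1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
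Write $LS=SL'$ with $L'\in\mathbb T$. Put $\lf=(\prod_s\lf_s)^a$ and $\rt=(\prod_s\rt_s)^a$. Under $\Omega$, they become left multiplication by a monomial $Y$ and right multiplication by a monomial $Y'$.

Take $a$ large, and then $\mu$ sufficiently dominant. Then $YLe^\mu$ is a polynomial over $R$ in the $X_{-g_s}e^{\omega_s-\mu_s}$ and the $e^{\omega_i}$. Apply the same polynomial in the $\lf_s$ and $\Delta^{\omega_i}$ to $1$. This gives $y_1\in\cF$ with $\Omega y_1=YLSe^\mu$. In the same way we find $y_2\in\cF$ with $\Omega y_2=SL'Y'e^\mu$. Since $\Omega$ is injective, $\rt y_1=\lf y_2$.

The module $\cF/\rt\cF$ has an $\lf$-stable filtration with quotients $\cF/\rt_s\cF$. By Lemma \ref{cop2}, $\lf$ is injective on it. Hence $y_2=\rt y$ for some $y\in\cF$. Then $y_1=\lf y$ and $\Omega y=LSe^\mu$.
\end{proof}

At $v=1$, the operators $\lf_s$ and $\Delta^\lambda$ are multiplications by nonzero polynomials, by (Q4). Define a ring homomorphism $\iota\colon\mathbb T\otimes R[P]\to\mathbb Q(z_1,\dots,z_\ell)$ by sending $v$ to $1$, and $X_{-g_s}e^{\omega_s-\mu_s}$ and $e^\lambda$ to these polynomials. The equation $y_1=\lf y$ shows that
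\begin{equation}\label{iota}
y|_{v=1}=\iota(L)\,\iota(e^\mu).
\end{equation}

\section{Evaluation of the $\alpha$-side}\label{sec4}

For $x\in P$, put $\varepsilon(x)=\sgn(w)$ if $x\in w\rho+hQ$, and $\varepsilon(x)=0$ if there is no such $w$. Let $R'=\Z[q^{\pm1/(2h^2k)}]$ and
\[
f_\nu(x)=\varepsilon(k\rho)\,\varepsilon(kx-\nu)\,q^{|kx-\nu|^2/(2hk)}\qquad(\nu,x\in P).
\]
For $y\in\cF$, let $\bar y\in\Z[z_1,\dots,z_r]$ be obtained by setting $v=1$ and $z_{s+r}=z_s$. Let $\Xi(y)$ be the class function whose value at $B$ is $\bar y$.

\begin{thm}\label{traces}
For every $y\in\cF$ there is a unique finite expansion
\[
t_y=\sum_{\nu\in P}\kappa_\nu f_\nu,\qquad\kappa_\nu\in R'.
\]
It satisfies $\sum_\nu\kappa_\nu(1)e^\nu=\Xi(y)$.
\end{thm}

We first compute the case $y=1$. We then show that two families of operators on functions of $x$ determine all the other cases. In this section, $q^*$ denotes a monomial of $R'$ that does not depend on $x$.

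\subsection{Preliminaries}
Let $T_i$ be the constant term of $\cL_i1$. By \eqref{col}, $T_iu_b=(-1)^av^{a(b+1)}u_a$ with $a=d-b$. So $T_i$ is Lusztig's braid operator \cite[Chapter 8]{Jan}. With $\bar E_i=(v-v^{-1})E_i$, formula \eqref{col} also gives
\[
(z_i^n,\cL_i1)=v^{-n(n+1)/2}\bar E_i^{\,n}T_iK_i^n .
\]
Put $T=T_1\cdots T_r$ and $Z_s=(T_1\cdots T_{s-1})\bar E_s(T_1\cdots T_{s-1})^{-1}$. Extend this to $s\in\Z$ by $Z_{s+r}=TZ_sT^{-1}$. On a weight space of fixed weight,
\begin{equation}\label{AZ}
A(z^n)=q^*Z_1^{n_1}\cdots Z_\ell^{n_\ell}T^k .
\end{equation}

The periodic word $\dots,1,\dots,r,1,\dots$ splits into blocks of alternating colour, and any $h$ consecutive blocks form a reduced word for $w_0$. (For $A_1$, every second block is empty.) Thus $T^h=T_{w_0}^2$, and
\begin{equation}\label{twist}
T^h=\varsigma(\xi)\,q^{(C(\xi)-|\eta|^2)/2}\quad\text{on }V_\xi[\eta].
\end{equation}
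For $\eta=\xi$ this follows from the formula for $T_i$. The general case follows from $T_{w_0}^2F_i=K_iF_iK_iT_{w_0}^2$. In particular, $Z_{s+rh}=q^{-1}Z_sK_{\beta_s}^{-2}$, where $\beta_s$ is the weight of $Z_s$.

We need the Levendorskii--Soibelman relations in their integral form \cite{DP,Kim}.
\begin{itemize}
\item[(Q5)] Take the root vectors of a reduced word, each multiplied by $v-v^{-1}$. Their ordered monomials form an $R$-basis of an algebra that is commutative modulo $v-1$. The $v$-commutator of two of these vectors involves only those lying strictly between them.
\end{itemize}

Kostant \cite{Kos} showed that a lift of $c$ to $G$ is conjugate to $\tau_0=\exp(2\pi i\rho/h)$. He also showed that $\varepsilon(x)$ is the value at $\tau_0$ of
\[
\sum_w\sgn(w)e^{wx}\Big/\sum_w\sgn(w)e^{w\rho}.
\]
So $\varepsilon(\xi+\rho)$ is the trace of $c$ on the classical zero weight space. By Galois conjugation, it is also the trace of $c^k$. As $\tau_0^k$ is regular, we get
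\begin{equation}\label{eps}
\varepsilon(x+h\eta)=\varsigma(\eta)\varepsilon(x),\qquad \varepsilon(kx)=\varepsilon(k\rho)\varepsilon(x),\qquad \varepsilon(k\rho)=\pm1 .
\end{equation}

For $\lambda=\sum\lambda_i\omega_i\in P_+$, let $t^\lambda$ be the antisymmetric function with
\[
t^\lambda(\xi+\rho)=\Tr_{V_\xi}(Z_1^{\lambda_1}\cdots Z_r^{\lambda_r}T^k).
\]
Let $\cT$ be the $R'$-span of the $t^\lambda$.

\begin{lem}\label{t0}
We have $t^0=q^{-k|\rho|^2/(2h)}f_0$.
\end{lem}

\begin{proof}
We follow Rosso and Jones \cite{RJ}. Only $V_\xi[0]$ contributes. By \eqref{twist}, the operator $q^{-C(\xi)/(2h)}T$ has order dividing $h$ on this space. The trace of its $k$th power is continuous in $v\in(0,1]$ and takes finitely many values. It therefore equals its value $\varepsilon(\xi+\rho)$ at $v=1$.
\end{proof}

\subsection{Reduction of traces}
Choose positive numbers $M_i$ with $\sum_{j\sim i}M_j=2\cos(\pi/h)M_i$, where $j\sim i$ means that the nodes are adjacent. The \emph{mass} is the linear function on $P$ that sends $\omega_i$ to $M_i$. It is positive on the simple roots. The \emph{type} of a word in the $Z_s$ and $K_i^{\pm1}$ is the sum of the $\omega_s$ over its letters $Z_s$. ``Lower'' will mean of strictly smaller mass.

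\begin{lem}\label{reduce}
If $Y$ is a word of type $\lambda$, then
\[
\Tr(YT^k)=q^*t^\lambda+(v-1)\cdot(\text{an $R$-combination of lower }t^{\lambda'}).
\]
\end{lem}

\begin{proof}
We first show that $Z_s$ and $Z_t$ commute up to a power of $v$, modulo $v-1$ times lower words. Let $p_u$ be the number of the block containing $u$. By periodicity and symmetry we may assume $0\le p_t-p_s\le h$.

Letters of one block commute. If $p_t-p_s=h$, a braid group element carries the pair to $\bar E_i$ and $-(v-v^{-1})F_jK_j$ for some $i,j$. The claim is then a defining relation of $U$.

Otherwise, reorder the two blocks so that $s$ is last in its block and $t$ is first in its block. By (Q5), the $v$-commutator is $v-1$ times a combination of words $\prod Z_u^{n_u}$ with
\[
p_s<p_u<p_t,\qquad \sum n_u\beta_u=\beta_s+\beta_t .
\]
Put $\theta_u=(2p_u-p_s-p_t)\pi/(2h)$. The assignment $\beta_u\mapsto M_u\cos\theta_u$ extends to a linear function, a coordinate on the Coxeter plane. Indeed, $\beta_1,\dots,\beta_r$ is a basis, and the assignment respects the recursion
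\[
\beta_u+\beta_{u+r}=\sum_{u<u'<u+r,\ u'\sim u}\beta_{u'} .
\]
Hence $\sum n_uM_u\cos\theta_u=(M_s+M_t)\cos\theta_t$, with $|\theta_u|<\theta_t<\pi/2$. It follows that $\sum n_uM_u<M_s+M_t$, as claimed.

Only one weight space contributes to $\Tr(YT^k)$, and its weight does not depend on $\xi$. So each $K_i$ may be replaced by a power of $v$. In particular, an index $s$ may be changed by $rh$. It may also be changed by $rk$, because
\[
\Tr(Z_sY'T^k)=\Tr(Y'Z_{s+rk}T^k).
\]
Since $\gcd(k,h)=1$, these moves and transpositions turn $Y$ into $Z_1^{\lambda_1}\cdots Z_r^{\lambda_r}$. Induction on the mass finishes the proof.
\end{proof}

We say that $\sum b_\lambda t^\lambda$ has the \emph{symbol} $\sum b_\lambda(1)z^\lambda$, where $z^\lambda=z_1^{\lambda_1}\cdots z_r^{\lambda_r}$. We shall see below that symbols are unique. By \eqref{AZ} and Lemma \ref{reduce}, $t_y$ lies in $\cT$ and has the symbol $\bar y$.

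Let $\cO=R'[P]$ act on functions of $x$, with $e^\eta$ multiplying by $\varsigma(\eta)q^{-(\eta,x)}$. Define also
\[
(\Pi_\Lambda t)(x)=\sum_\eta\dim V_\Lambda[\eta]\;t(x-\eta).
\]

\begin{lem}\label{ops}
For $\Lambda,\lambda\in P_+$ we have

{\rm(1)} $\Pi_\Lambda t^\lambda=q^*t^{\lambda+k\Lambda}+\text{lower terms}$, with symbol $z^\lambda\ch_\Lambda(B^k)$;

{\rm(2)} $\ch_\Lambda\cdot\, t^\lambda=q^*t^{\lambda+h\Lambda}+\text{lower terms}$, with symbol $z^\lambda\ch_\Lambda(B^h)$.
\end{lem}

\begin{proof}
The exponent $n$ of a closed path of length $rj$ in $V_\Lambda$ satisfies
\[
\sum_sn_s\omega_s=j\Lambda-\sum_{s=1}^{rj}(\omega_s,\Lambda-\eta_s)\,\alpha_s .
\]
This holds because every other letter occurs once between two cyclically consecutive occurrences of a given letter. So the constant path at $\Lambda$ is the only one of maximal mass.

Put $V=V_\Lambda^*$. The operator $\cL_J$ is orthogonal and preserves the pairing of $V$ with $V_\Lambda$. Hence the adjoint of $\Tr_{V[-\eta]}\cL_J$ is $\Tr_{V_\Lambda[\eta]}\cL_J$.

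(1) By the Brauer--Klimyk rule, $(\Pi_\Lambda t_y)(\xi+\rho)$ is the trace of $A(y)$ on $V\otimes V_\xi$. By multiplicativity, $\Pi_\Lambda t_y=t_{y'}$ with $y'=(\Tr_{V_\Lambda}\cL)\,y$. Take $y=z^\lambda$, and use (Q4) and Lemma \ref{reduce}.

(2) Let $\vartheta$ act on each component $V_\zeta$ of $V\otimes V_\xi$ by $q^{C(\zeta)/2}$. By (Q2) and Weyl's formula, with $x=\xi+\rho$,
\[
\Tr_V\big((K_{2\rho}^{-1}\otimes1)\vartheta\big)=\sum_\zeta\frac{d_\zeta}{d_\xi}q^{C(\zeta)/2}=q^{(C(\Lambda)+C(\xi))/2}\ch_\Lambda(q^{-x}).
\]
Let $\cL'$ and $A'$ be defined like $\cL$ and $A$, but with $rh$ letters. Put $y_\eta=(\Tr_{V_\Lambda[\eta]}\cL')\,1$. Use \eqref{twist} to express $\vartheta$ through $T^h=A'(1)$ on $V\otimes V_\xi$. On $V_\xi[\mu]$ this gives
\[
\varsigma(\Lambda)\ch_\Lambda(q^{-x})=\sum_\eta q^{(C(\eta)-C(\Lambda))/2-(\eta,\mu)}A'(y_\eta)T^{-h}.
\]
Insert this in the trace that defines $t^\lambda$, with $\mu$ the weight that contributes. Then apply the analogue of \eqref{AZ} for $A'$, and Lemma \ref{reduce}. The symbol is as stated because $\sum_\eta\bar y_\eta=\ch_\Lambda(B^h)$.
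\end{proof}

\subsection{Proof of Theorem \ref{traces}}
Let $\cH$ be the $R'$-span of the $f_\nu$. On a coset of $hP$, each $f_\nu$ is a constant multiple of $q^{-(x,\nu)/h}$ times a nowhere vanishing function independent of $\nu$. The constant is nonzero on some coset. So the $f_\nu$ are linearly independent. By \eqref{eps},
\begin{equation}\label{Hops}
f_\nu(x-\eta)=f_{\nu+k\eta}(x),\qquad e^\eta\cdot f_\nu=q^*f_{\nu+h\eta}.
\end{equation}
Thus $\cH$ is a free $\cO$-module that is stable under translations. We prove $\cT\subset\cH$ in two steps, and then compare symbols.

\smallskip\noindent
\textbf{Step 1.} \emph{There is $D\in\cO^W$, divisible by no prime of $R'$, with $D\cT\subset\cH$.}

Let $\mathcal B$ be the set of the $h^r$ weights with $0\le\lambda_i<h$. By Lemma \ref{ops}(2), the $t^\lambda$ with $\lambda\in\mathcal B$ generate $\cT$ over $\cO^W$. Express the elements $\Pi_\Lambda t^0$, $\Lambda\in\mathcal B$, in these generators, and let $D$ be the determinant of the resulting matrix. These elements lie in $\cH$, by Lemma \ref{t0} and \eqref{Hops}. Cramer's rule gives
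\begin{equation}\label{cramer}
D\cT\subset\sum_{\Lambda\in\mathcal B}\cO^W\,\Pi_\Lambda t^0\subset\cH .
\end{equation}

For $\Lambda\in\mathcal B$ and $\Lambda'\in P_+$, the weights $k\Lambda+h\Lambda'$ are distinct. They index the leading terms in $\cH$ of the elements $\ch_{\Lambda'}\cdot\,\Pi_\Lambda t^0$. So the $\Pi_\Lambda t^0$ are independent over $\cO^W$. Hence $\cT$ has rank $h^r$, and it is free on its $h^r$ generators. By Lemma \ref{ops}(2), the $t^\lambda$ with $\lambda\in P_+$ form an $R'$-basis. In particular, symbols are unique.

In this basis, $\ch_{\Lambda'}\cdot\,\Pi_\Lambda t^0$ has the leading term $q^*t^{k\Lambda+h\Lambda'}$. These elements therefore remain independent modulo any prime of $R'$. So no such prime divides $D$.

\smallskip\noindent
\textbf{Step 2.} \emph{The ideal $\mathfrak a=\{a\in\cO:a\cT\subset\cH\}$ contains a nonzero element of $R'$.}

The argument is in the spirit of Levasseur and Stafford \cite{LS}. For $a\in\cO$, viewed as a function of $x$, put $a_\eta(x)=a(x+\eta)$. Let $\eta\in P$ be regular, and let $a\in\cO^W$ and $t\in\cT$. By Lemma \ref{ops}, for every $j\ge0$ the function
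\[
\sum_{w\in W}a(x-w\eta)^j\,t(x-w\eta)
\]
lies in $\cT$. Multiply these functions by $D$, and combine them using the coefficients of the polynomial $\prod_{w\ne1}(Y-a_{-w\eta})\in\cO[Y]$. The result lies in $\cH$, and only the term $w=1$ is left in it. After translating by $\eta$, we find
\begin{equation}\label{ideal}
D_\eta\prod_{w\ne1}(a-a_{\eta-w\eta})\in\mathfrak a .
\end{equation}

Let $\sigma$ be a point of the torus $\Hom(P,\mathbb K^\times)$, where $\mathbb K$ is an algebraic closure of the fraction field of $R'$. We have $a_\eta(\sigma)=a(\sigma q^{-\eta})$. Only finitely many $\zeta\in P$ satisfy $\sigma q^{\zeta}\in W\sigma$. So for all sufficiently dominant $\eta$, we have $\sigma q^{w\eta-\eta}\notin W\sigma$ whenever $w\ne1$. For such $\eta$ the points $\sigma q^{-\eta}$ are Zariski dense, so we can also arrange $D_\eta(\sigma)\neq0$. A generic integer combination $a$ of the fundamental characters then makes \eqref{ideal} nonzero at $\sigma$. By the Nullstellensatz, $\mathfrak a$ contains some nonzero $d\in R'$.

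\smallskip
Now let $t\in\cT$. Then $D(dt)=d(Dt)$ in the free $\cO$-module $\cH$. The elements $d$ and $D$ are coprime in the factorial ring $\cO$. Hence $dt\in d\cH$, that is, $t\in\cH$.

Finally, consider two maps $\cT\to\mathbb C[P]$. The first sends $\sum\kappa_\nu f_\nu$ to $\sum\kappa_\nu(1)e^\nu$. The second sends $t$ to the class function whose value at $B$ is the symbol of $t$. Both send $t^0$ to $1$. By \eqref{Hops} and Lemma \ref{ops}, both turn $\Pi_\Lambda$ into multiplication by $\psi^k\ch_\Lambda$, and $\ch_\Lambda$ into multiplication by $\psi^h\ch_\Lambda$. By \eqref{cramer}, they agree on $D\cT$. Step 1 shows that $D$ does not vanish at $q=1$, so they agree on $\cT$. \qed

\section{Proofs of Theorems \ref{main1} and \ref{main2}}\label{sec5}

Fix $b$ as in Theorem \ref{main2}. We first sum the theta series and then construct the homomorphism.

\begin{lem}\label{theta}
For $\nu\in P$, the series
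\[
(q)_\infty^{-r}\sum_{x\in P}q^{|x-\rho|^2/2}f_\nu(x)
\]
vanishes if $[b\nu]=0$. If $[b\nu]=\pm[\Lambda]$, it equals $\pm q^e\chi_\Lambda$ with the same sign, for some $e\in\mathbb Q$.
\end{lem}

\begin{proof}
Write $bh=1+Nj$, and put $x'=x+j\nu$ and $\zeta=\rho+b\nu$. Then
\[
\frac{|x-\rho|^2}2+\frac{|kx-\nu|^2}{2hk}=\frac{|Nx'-h\zeta|^2}{2hN}+\frac{|k\rho-\nu|^2}{2kN},
\]
and $kx-\nu=kx'-h(b-j)\nu$. If $h$ is even, then $b-j$ is even. If $h$ is odd, then $\varsigma$ is trivial. In both cases \eqref{eps} gives $\varepsilon(k\rho)\varepsilon(kx-\nu)=\varepsilon(x')$. Up to a power of $q$, the series is therefore
\[
\Theta(\zeta)=(q)_\infty^{-r}\sum_{x'\in P}\varepsilon(x')\,q^{|Nx'-h\zeta|^2/(2hN)} .
\]
By \eqref{eps}, $\Theta(w\zeta+N\eta)=\sgn(w)\varsigma(\eta)\Theta(\zeta)$. This is the rule that defines $[b\nu]$, and it forces $\Theta$ to vanish on the walls. For $\zeta=\Lambda+\rho$, apply Macdonald's identity \cite{Mac}
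\[
\sum_{x\in P}\varepsilon(x)\,p^{(|x|^2-|\rho|^2)/(2h)}e^{\rho-x}=(p;p)_\infty^r\prod_{\alpha>0}(e^\alpha,pe^{-\alpha};p)_\infty
\]
with $p=q^N$ and $e^\alpha=q^{(\alpha,\zeta)}$.
\end{proof}

By Theorem \ref{traces}, $\Xi(y)\in\Z[P]^W$ for all $y\in\cF$. We may therefore define $\operatorname{ev}(y)=[\psi^b\,\Xi(y)]\in\cV$.

\begin{lem}\label{ev}
The map $\operatorname{ev}\colon\Z[z_1,\dots,z_\ell]\to\cV$ is a surjective ring homomorphism, and $\operatorname{ev}(\iota(e^\lambda))=1$ for $\lambda\in P_+$.
\end{lem}

\begin{proof}
By Verlinde's formula, the fusion ring is a ring of functions on the regular elements $\tau=\exp(2\pi i\zeta/N)$, $\zeta\in P$, with $[\Lambda](\tau)=\ch_\Lambda(\tau)$. For $\Lambda\in Q$, this value depends only on $\zeta$ modulo $NP$. So the points with $\zeta\in\rho+Q$ already separate the elements of $\cV$. At these points, Weyl's formula gives $[f](\tau)=f(\tau)$ for all $f\in\Z[P]^W$. Hence $\operatorname{ev}$ is a ring homomorphism. It sends $\ch_\Lambda(B^h)$ to $[\Lambda]$ for $\Lambda\in\cP$, because $\tau^N$ is central. So it is surjective.

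The number $\operatorname{ev}(y)(\tau)$ is the value of $\bar y$ at the point where $B$ is conjugate to the regular semisimple element $\tau^b$. At that point $B^N$ acts on $V_\lambda$ by $\varsigma(\lambda)$, since $b$ is odd.

The word $(1,\dots,r)^h$ consists of two reduced words for $w_0$. Hence $B^h\in U_+\dot w_0U_+\dot w_0$, and so $B^{-h}\in\dot w_0^{-2}U_-U_+$. Here $U_\pm$ are the maximal unipotent subgroups, and $\dot w_0^2$ acts on $V_\lambda$ by $\varsigma(\lambda)$. Therefore
\[
\operatorname{ev}(\iota(e^\lambda))(\tau)=\langle\lambda|B^k|\lambda\rangle=\varsigma(\lambda)\langle\lambda|B^{-h}|\lambda\rangle=1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By \eqref{iota}, $\iota$ maps $\cA$ into the localization of $\Z[z_1,\dots,z_\ell]$ at the elements $\iota(e^\lambda)$. By Lemma \ref{ev}, $\operatorname{ev}$ extends to this ring. Put $\varphi=\operatorname{ev}\circ\,\iota$. It is a ring homomorphism with $\varphi(v)=1$. For the last $r$ values of $s$ we have $\lf_s1=z_{s+r}$, so $\varphi(X_{-g_s})=\operatorname{ev}(z_{s+r})$. These elements generate $\cV$, by Lemma \ref{ev}.

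Let $L\in\cA$, and take $y$ and $\mu$ as in Theorem \ref{poly}. Then $\varphi(L)=\operatorname{ev}(y)$. By Theorems \ref{transform} and \ref{traces}, for $0<q<1$,
\begin{equation}\label{last}
I_L(q)=\sum_\nu(q)_\infty^{-r}\sum_{x\in P}q^{(|x-\rho|^2-|\mu|^2)/2}\,\kappa_\nu f_\nu(x).
\end{equation}
Lemma \ref{theta} rewrites this as $\sum p_\Lambda\chi_\Lambda$, where each $p_\Lambda$ is a finite integer combination of rational powers of $q$. Moreover,
\[
\sum_\Lambda p_\Lambda(1)[\Lambda]=\sum_\nu\kappa_\nu(1)[b\nu]=[\psi^b\,\Xi(y)]=\varphi(L).
\]

We check that only integer powers of $v$ occur. Each $f_\nu$ is supported on one coset of $Q$. On its support, $|kx-\nu|^2$ is constant modulo $2k$ and modulo $2h$. So the exponents of its values are constant modulo $\Z$. The function $t_y$ takes values in $R$ and is supported on $\rho+\mu+Q$. By the independence of the $f_\nu$, the same is true of each $\kappa_\nu f_\nu$. Thus each $\nu$-term of \eqref{last} lies in $\Z((v))$. Since $\chi_\Lambda\in1+q\Z[[q]]$, it follows that $p_\Lambda\in R$.

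Finally, $(LS)_mS_m$ is a rational function of $v$. Let $v\to0$ in the estimate of Theorem \ref{transform}. This shows that its order is at least $|m|_1/2$ minus a constant. So \eqref{index} converges in $\Z((v))$. By the same estimate, the formal sum is the expansion of the numerical sum at $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By the definition of $\varphi$ and Lemma \ref{ev}, $\varphi(X_{-g_s})=\operatorname{ev}(\lf_s1)$. The interval $[s+1,\ell]$ consists of some letters different from $i$, followed by $j$ copies of $(1,\dots,r)$. The initial letters do not affect the $i$th principal minor. Hence $\Xi(\lf_s1)=\Xi_{i,j}$ by (Q4). This class function lies in $\Z[P]^W$ by Theorem \ref{traces}.
\end{proof}

\end{document}
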